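\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\la{\lambda}
\DeclareMathOperator{\tr}{tr}

\title{Chern's conjecture in the case of large multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern's conjecture predicts that a closed hypersurface of $S^{n+1}$ with constant mean and scalar curvatures is isoparametric. We prove this when one principal curvature has constant multiplicity at least $n/2$. Nothing is assumed about the other principal curvatures. When the number $g$ of distinct principal curvatures is constant and $n>2^{g-1}$, we prove the conjecture for all multiplicities outside one explicit family, without assuming the Dupin condition. The proofs combine Morse theory on the spaces of curvature leaves with the convex geometry of a matrix pencil attached to each leaf.
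\end{abstract}

\section{Introduction}

A hypersurface of the unit sphere $S^{n+1}$ is isoparametric if its principal curvatures $\la_1\ge\dots\ge\la_n$ are constant. The simplest examples are the hyperspheres and the Clifford products of two spheres. Let $A$ be the shape operator, and put $H=\tr A$ and $S=\tr A^2$. The scalar curvature is $n(n-1)+H^2-S$, so an isoparametric hypersurface has constant mean curvature (CMC) and constant scalar curvature (CSC). The converse is the strong form of a conjecture of Chern, first posed for $H=0$.

\smallskip\noindent
{\bf Chern's conjecture.} {\em A closed CMC hypersurface of $S^{n+1}$ with CSC is isoparametric.}

\smallskip
This holds for $n=3$ by Peng--Terng \cite{PeT}, de Almeida--Brito \cite{dAB} and Chang \cite{Ch1}. It also holds when the number $g$ of distinct principal curvatures is three \cite{Ch2}. Beyond these cases, most results prescribe further symmetric functions of the $\la_i$. See \cite{HXZ}, \cite{GLLY}, \cite{DK} for $n=4$, and \cite{TY}, \cite{CCL} for general $n$, where the number of prescribed functions grows with $n$ or $g$.

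Miyaoka \cite{M} used topology instead. She studied proper Dupin hypersurfaces, on which {\em every} principal curvature has constant multiplicity and is constant along its own curvature directions. Tang, Tao and Zhou \cite{TTZ} recently completed her results: a closed embedded proper Dupin CMC hypersurface is isoparametric. The Dupin condition already forces $g\in\{1,2,3,4,6\}$ \cite{Th}, and the problems at the end of \cite{M} ask whether it can be dropped.

We drop it when some multiplicities are large. Throughout, $M$ is a closed connected oriented immersed hypersurface of $S^{n+1}$, and $n\ge3$. Let $\mu_1>\dots>\mu_r$, $r\ge2$, be continuous principal curvature functions with constant multiplicities $m_j\ge2$. We call them a {\em dominant family} if
\begin{equation}
m_j>k:=n-(m_1+\dots+m_r)\qquad(1\le j\le r).
\label{dom}
\end{equation}
The remaining $k$ principal curvatures are arbitrary. Let $k_j$ of them lie between $\mu_j$ and $\mu_{j+1}$. Indices are cyclic, so $k_r$ counts those below $\mu_r$ or above $\mu_1$. We say that $\mu_j$ and $\mu_{j+1}$ are {\em adjacent} if $k_j=0$.

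\begin{Th}\label{tmain}
A closed CMC hypersurface $M$ of $S^{n+1}$ is isoparametric in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] $M$ has CSC and a principal curvature of constant multiplicity at least $n/2$.
\item[\textup{(ii)}] $M$ has CSC, and $\la_1$ has multiplicity at least $n/2$ at every point.
\item[\textup{(iii)}] $M$ has a dominant family whose multiplicities are not all equal.
\item[\textup{(iv)}] $M$ has a dominant family with two adjacent members.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, the image of $M$ is a hypersphere or a Clifford product.
\end{Th}

No bound on $g$ or $S$ is assumed, and $g$ may vary on $M$. For constant $g$ we obtain:

\begin{Cor}\label{cmain}
Let $M$ be a closed CMC hypersurface with CSC and exactly $g$ distinct principal curvatures at every point, where $n>2^{g-1}$. Then $M$ is isoparametric, except possibly when the principal curvatures of maximal multiplicity form a dominant family with no adjacent members. In particular, $M$ is isoparametric if the maximal multiplicity occurs only once.
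\end{Cor}

Thus Problems 1 and 3 of \cite{M}, and their analogues for every $g$, have affirmative answers for these multiplicities. We do not settle the excepted family or the case of small multiplicities, so the general conjecture remains open.

Theorem \ref{tmain} rests on two results in which the scalar curvature plays no part. The first extends Otsuki's description \cite{O} of minimal hypersurfaces with a principal curvature of multiplicity $n-1$.

\begin{Th}\label{trot}
Let $M$ be a closed CMC hypersurface. If $\la_1$ has multiplicity $m\ge n/2$ on a non-empty open set, then $M$ is invariant under $SO(E)$ for some $(m+1)$-dimensional subspace $E\subset\R^{n+2}$.
\end{Th}

The bound $n/2$ is sharp for every even $n$ (Remark \ref{rsharp}). The second result needs no condition on $H$ either.

\begin{Th}\label{ttop}
Let $M$ be a closed hypersurface with a dominant family. Then either $k=0$ and $M$ is an embedded proper Dupin hypersurface, or $m_1=\dots=m_r$ and all $k_j$ are positive.
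\end{Th}

After recalling known facts in \S\ref{spre}, we prove a lemma on matrix pencils in \S\ref{spencil} and deduce Theorem \ref{trot} in \S\ref{srot}. Cases (i) and (ii) are proved in \S\ref{sone}. In \S\ref{sseveral} we prove Theorem \ref{ttop}, cases (iii) and (iv), and the corollary.

\section{Preliminaries}\label{spre}

Let $x:M\to S^{n+1}\subset\R^{n+2}$ be the immersion and $\nu$ its unit normal, so that $d\nu=-dx\circ A$. Recall that a CMC hypersurface is real analytic. We write $b_i$ for the Betti numbers with $\Z_2$ coefficients.

\smallskip\noindent
{\bf Fact 1} (\cite{O}, \cite{CR2}). Suppose that a principal curvature $\mu$ has constant multiplicity $m\ge2$ on an open set. There $\mu$ is smooth, $D=\ker(A-\mu)$ is integrable, and $\mu$ is constant on the leaves of $D$.

\smallskip
Write $\mu=\cot\theta$ with $0<\theta<\pi$, and put
$$
f=\cos\theta\,x+\sin\theta\,\nu,\qquad \xi=-\sin\theta\,x+\cos\theta\,\nu.
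$$
With $P=\cos\theta-\sin\theta\,A$ and $Q=\sin\theta+\cos\theta\,A$, we have
\begin{equation}
df=dx\circ P+\xi\,d\theta,\qquad d\xi=-dx\circ Q-f\,d\theta.
\label{df}
\end{equation}

\noindent
{\bf Fact 2} (\cite{CR1}, \cite{R}, \cite{CR2}). Suppose that $\mu$ has constant multiplicity $m$ on all of $M$, where $2\le m<n$. Then $x$ maps each leaf diffeomorphically onto a round $m$-sphere, and the leaf space $N$ is a closed manifold. The function $\theta$ descends to $N$, and $f$ descends to an immersion of $N$.

\smallskip
By (\ref{df}), $|\nabla\theta|<1$ in the metric induced by $f$. Moreover, $\xi$ identifies the leaf over $y\in N$ with the $m$-sphere
\begin{equation}
\{\xi\in T_{f(y)}S^{n+1}\mid |\xi|=1,\ \langle\xi,df_y\rangle=d\theta_y\}.
\label{leaf}
\end{equation}
So $M\to N$ is isomorphic to the unit normal bundle of $f$. Let $e\in H^{m+1}(N;\Z_2)$ be its Euler class. The Gysin sequence gives
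\begin{align}
&b_i(M)=b_i(N)\quad\text{for } i<m,\label{G1}\\
&b_m(M)=b_m(N)+1\ \text{ if } e=0,\qquad b_m(M)=b_m(N)\ \text{ if } e\ne0,\label{G2}\\
&b_i(M)\le b_i(N)+b_{i-m}(N),\quad\text{with equality if } e=0.\label{G3}
\end{align}

\noindent
{\bf Fact 3} (Simons' identity \cite{NS}). If $H$ is constant, then
\begin{equation}
\Delta A=HA^2+(n-S)A-HI.
\label{Si}
\end{equation}
If $S$ is constant as well, it follows that
\begin{equation}
|\nabla A|^2=-\tr(A\,\Delta A)=-\sum_{i<j}(\la_i-\la_j)^2(1+\la_i\la_j).
\label{Si2}
\end{equation}

\noindent
{\bf Fact 4} (\cite[Corollary 1.2]{TTZ}). A closed connected embedded proper Dupin hypersurface of $S^{n+1}$ with constant $H$ is isoparametric.

\section{Positive pencils}\label{spencil}

The next lemma is the key to Theorem \ref{trot}. Its proof uses two familiar ideas: the faces of a set defined by a linear matrix inequality correspond to common kernels \cite{RG}, and a definite symmetric pencil has only real roots.

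\begin{Lem}\label{lpencil}
Let $B(z)=B_0+B'(z)$ be a real symmetric $k\times k$ matrix, where $B'$ is linear in $z\in\R^{m+1}$ and $m\ge k$. Suppose that on the unit sphere $|z|=1$, the matrix $B(z)$ is positive definite and $\tr B(z)^{-1}$ is constant. Then $B'=0$.
\end{Lem}

\begin{proof}
Suppose that $B'\ne0$. The convex set $\Omega=\{z\mid B(z)\ge0\}$ is then a proper subset of $\R^{m+1}$. By convexity, $B$ is positive definite on the closed unit ball. Hence $\partial\Omega$ is a non-empty topological $m$-manifold, on which $B$ is singular.

On the open subset of $\partial\Omega$ where $\dim\ker B$ is smallest, the kernels form a continuous vector bundle. A non-vanishing local section gives a continuous map from an $m$-dimensional disc to $\R P^{k-1}$. Since $k-1<m$, this map is not injective. So there are distinct $z_1,z_2\in\partial\Omega$ with
$$
\Pi:=\ker B(z_1)\cap\ker B(z_2)\ne0.
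$$
At the midpoint $z_0$ we have $\ker B(z_0)=\Pi$, and $B(z_0)$ is positive definite on $\Pi^\perp$.

The matrix $B$ annihilates $\Pi$ along the whole line through $z_1$ and $z_2$, so this line misses the closed unit ball. Write it as $\{\rho u+s\eta\mid s\in\R\}$, where $u,\eta$ are orthonormal and $\rho>1$. On $\Pi$ we have $B'(\eta)=0$ and $B'(u)=-B_0/\rho$.

Now consider $z(t)=\cos t\,u+\sin t\,\eta$ for complex $t$, and put $\varepsilon=1-\rho^{-1}\cos t$. Then $B(z(t))=\varepsilon B_0$ on $\Pi$. With respect to $\Pi\oplus\Pi^\perp$,
$$
B(z(t))=\begin{pmatrix}\varepsilon F&\varepsilon\,{}^tG\\ \varepsilon G&C(t)\end{pmatrix},
$$
where $F$ and $G$ are constant and $F$ is positive definite.

Choose $t_*$ with $\cos t_*=\rho$. Then $\sin t_*$ is non-zero and purely imaginary, so $z(t_*)=z_0+s_*\eta$ with $s_*\notin\R$. Therefore
$$
C(t_*)=\big(B(z_0)+s_*B'(\eta)\big)\big|_{\Pi^\perp}
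$$
is invertible, because $B(z_0)$ is positive definite on $\Pi^\perp$ and $B'(\eta)$ is real symmetric. As $t\to t_*$, we have $\varepsilon\to0$, and block inversion gives
\begin{align*}
\tr B(z(t))^{-1}&=\varepsilon^{-1}\tr\big(F-\varepsilon\,{}^tGC^{-1}G\big)^{-1}+\tr\big(C-\varepsilon\,GF^{-1}\,{}^tG\big)^{-1}\\
&=\varepsilon^{-1}\tr F^{-1}+O(1).
\end{align*}
Thus the meromorphic function $\tr B(z(t))^{-1}$ has a pole at $t_*$. But it is constant for real $t$, a contradiction.
\end{proof}

\section{Closed CMC case: rotational symmetry}\label{srot}

We prove Theorem \ref{trot}. If $m=n$, then $M$ is a hypersphere by analyticity. So assume $k:=n-m\ge1$. Note that $m\ge k$, and that $m\ge2$ since $n\ge3$. Let $U\ne\emptyset$ be the set of points near which $\mu=\la_1$ has constant multiplicity $m$.

We use the standard description of hyperspheres as unit vectors in the Lorentz space $\R^{n+2}\oplus\R$, whose last coordinate is timelike \cite{CR2}. On $U$ put
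$$
X=(x,1),\qquad K=(\nu+\mu x,\mu).
$$
Then $\langle X,X\rangle=\langle X,K\rangle=0$, $\langle K,K\rangle=1$, and
$$
dK=\big(dx\circ(\mu-A),0\big)+X\,d\mu.
$$
Consequently $\langle dK,X\rangle=0$, and
\begin{equation}
\begin{split}
\langle dK(v),dK(w)\rangle&=\langle(\mu-A)^2v,w\rangle,\\
\langle dK(v),dX(w)\rangle&=\langle(\mu-A)v,w\rangle.
\end{split}
\label{dK}
\end{equation}
By Fact 1, $K$ is constant on the leaves of $D$. So it factors locally through a spacelike immersion $\kappa$ of the $k$-dimensional local leaf space.

Fix a leaf $L\subset U$. The subspaces
$$
T=\operatorname{Im}d\kappa,\qquad W=(\R K\oplus T)^\perp
$$
are constant along $L$, and $W$ is Lorentzian of dimension $m+2$. Put
$$
E=\{y\mid (y,0)\in W\},\qquad \Sigma=\{y\mid (y,1)\in W,\ |y|=1\}.
$$
Then $\dim E=m+1$, and $\Sigma$ is a round $m$-sphere in an affine space parallel to $E$. Since $X\in W$, the map $x:L\to\Sigma$ is a local isometry.

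For $Y\in W$, define a symmetric endomorphism $B(Y)$ of $T$ by
$$
\langle B(Y)\partial_a\kappa,\partial_b\kappa\rangle=-\langle Y,\partial_a\partial_b\kappa\rangle.
$$
It is linear in $Y$, and it does not depend on the foliation chart chosen along $L$. Differentiate $\langle X,\partial_a\kappa\rangle=0$ and use (\ref{dK}). This shows that, for $q\in L$,
\begin{equation}
B(X(q))\ \text{ has the eigenvalues }\ \frac1{\mu-\la_j(q)}>0,\qquad m<j\le n.
\label{eig}
\end{equation}

The following is a variant of Reckziegel's completeness theorem \cite{R}.

\begin{Lem}\label{lcomplete}
$x(L)=\Sigma$.
\end{Lem}

\begin{proof}
It suffices to show that $L$ is complete. A geodesic $\gamma:[0,1)\to L$ has a limit $q\in M$. Since $B$ is bounded on $\Sigma\times\{1\}$, (\ref{eig}) bounds $\mu-\la_{m+1}$ away from zero along $\gamma$. Hence $\la_m>\la_{m+1}$ on a connected neighborhood of $q$.

On this neighborhood $\sum_{i,j\le m}(\la_i-\la_j)^2$ is analytic. It vanishes near $\gamma(t)$ for $t$ close to $1$, so it vanishes identically. Thus $q\in U$, and $\gamma$ extends in $L$.
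\end{proof}

\begin{proof}[Proof of Theorem \ref{trot}]
By (\ref{eig}) and Lemma \ref{lcomplete}, $B(y,1)$ is positive definite for all $y\in\Sigma$, and
$$
\tr B(y,1)^{-1}=\sum_j(\mu-\la_j)=n\mu-H
$$
is constant on $\Sigma$. Lemma \ref{lpencil} gives $B(y,0)=0$ for all $y\in E$. This holds for every leaf in $U$.

Let $Y$ be a local section of the bundle $E\times\{0\}$ over the local leaf space. Then
$$
\langle\partial_aY,\kappa\rangle=-\langle Y,\partial_a\kappa\rangle=0,\qquad
\langle\partial_aY,\partial_b\kappa\rangle=\langle B(Y)\partial_a\kappa,\partial_b\kappa\rangle=0.
$$
So $\partial_aY$ lies in $W$, and its last coordinate is zero. Therefore $E$ is a fixed subspace on a component of $U$.

Denote the orthogonal projection to this $E$ by a subscript. Since $K\perp W$, we have $\nu_E=-\mu x_E$ on that component. By analyticity,
\begin{equation}
x_E\wedge\nu_E=0\quad\text{on } M.
\label{wedge}
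\end{equation}
Hence $\langle Zx,\nu\rangle=0$ for all $Z\in\mathfrak{so}(E)$. These Killing fields are tangent to the closed hypersurface $M$, so their flows preserve it.
\end{proof}

\section{Closed CMC and CSC case: (i) and (ii)}\label{sone}

First we locate a principal curvature of large multiplicity among the others.

\begin{Lem}\label{lextreme}
On a closed hypersurface, a principal curvature $\mu$ of constant multiplicity $m\ge n/2$ is either the largest or the smallest one.
\end{Lem}

\begin{proof}
Let $k_+$ and $k_-$ be the numbers of principal curvatures above and below $\mu$. They are constant. Suppose that both are positive, and put $k=k_++k_-\le m$.

The leaf space $N$ is a closed $k$-manifold, so $b_k(M)\ge b_k(N)=1$ by (\ref{G1}) and (\ref{G2}). Hence a height function $\langle x,p\rangle$ which is a Morse function has a critical point of index $k$. Its Hessian there is $\langle\nu,p\rangle A-\langle x,p\rangle I$. For one choice of sign, the index is therefore at most $k_\pm$ or at least $k_\pm+m$. This is impossible, since $k_\pm<k<k_\pm+m$.
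\end{proof}

Next we show that it is enough to control the curvature at a single point.

\begin{Prop}\label{ppoint}
Let $M$ have CMC and CSC. If all sectional curvatures are non-negative at one point $p$, then $\nabla A=0$ on $M$.
\end{Prop}

\begin{proof}
At $p$ we have $1+\la_i\la_j\ge0$. By (\ref{Si2}), $\nabla A=0$ at $p$, and any two distinct principal curvatures at $p$ have product $-1$. If $p$ is umbilic, then $nS=H^2$ and $M$ is totally umbilic.

Otherwise there are exactly two distinct principal curvatures at $p$. Let the constant $a$ be their sum. The tensor $J=A^2-aA-I$ vanishes at $p$. Its trace $S-aH-n$ is constant, hence zero. So (\ref{Si}) and (\ref{Si2}) become
$$
\Delta A=HJ,\qquad \Phi:=|\nabla A|^2=-H\tr(AJ)=-H(\tr A^3-aS-H).
$$
Let $h_{ijl}$ be the components of $\nabla A$ in a principal frame. Since $A^2=J+aA+I$,
\begin{align*}
\Delta\tr A^3&=3H\tr(A^2J)+6\sum\la_ih_{ijl}^2\\
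&=3H|J|^2-3a\Phi+6\sum\la_ih_{ijl}^2.
\end{align*}
As $|\la_i|\le\sqrt S$, there is a constant $c\ge0$ with
$$
\Delta\Phi=-H\Delta\tr A^3\le-3H^2|J|^2+c\,\Phi\le c\,\Phi.
$$
Now $\Phi\ge0$ and $\Phi(p)=0$, so the strong maximum principle gives $\Phi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain} \textup{(i)} and \textup{(ii)}]
By Lemma \ref{lextreme}, case (i) reduces to case (ii), after reversing $\nu$ if necessary.

In case (ii), the least multiplicity $m\ge n/2$ of $\la_1$ is attained on an open set. Take $E$ as in Theorem \ref{trot}. Where $x_E\ne0$, (\ref{wedge}) defines a function $\mu$ by $\nu_E=-\mu x_E$. By invariance,
$$
A(Zx)=-Z\nu=\mu Zx,\qquad Z\in\mathfrak{so}(E).
$$
So $\mu$ is a principal curvature of multiplicity at least $m$. Let $p$ be a maximum point of $|x_E|$. The maximum is positive, since $x(M)$ contains the sphere $\Sigma$.

Suppose first that $\mu(p)<\la_1(p)$. Near $p$ there are then exactly two principal curvatures, each of multiplicity $n/2$. They are determined by $H$ and $S$, so they are constant near $p$. By analyticity all $\tr A^j$ are constant on $M$. Hence $M$ is isoparametric with $g=2$, that is, a Clifford product.

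Suppose now that $\mu(p)=\la_1(p)$. The height function $h=\langle x,x_E(p)\rangle$ has a positive maximum at $p$, and its Hessian there is $-h(p)(I+\mu A)$. Thus
$$
1+\la_1\la_j\ge0\quad\text{at } p,\ \text{ for all } j.
$$
If $\la_i>0>\la_j$, this gives $1+\la_i\la_j\ge1+\la_1\la_j\ge0$. For all other pairs the inequality $1+\la_i\la_j\ge0$ is trivial. The numbers $1+\la_i\la_j$, $i<j$, are the eigenvalues of the curvature operator, so Proposition \ref{ppoint} gives $\nabla A=0$. Therefore $M$ is a hypersphere or a Clifford product \cite{La}.
\end{proof}

\begin{Rem}\label{rsharp}
For every $m\ge1$ there is an isoparametric hypersurface with multiplicities $(m,1,m,1)$ \cite{FKM}. Here $m=n/2-1$. It is not invariant under any $SO(E)$ with $\dim E=m+1$ when $m\ge2$. Indeed, the function $\mu$ above would be constant. Since $\langle\nu+\mu x,y\rangle=0$ for $y\in E$, and $\Delta x=-nx+H\nu$, $\Delta\nu=-S\nu+Hx$, the minimal member of the family would satisfy $\mu(S-n)=0$. But it has $S=3n$ and no zero principal curvature. The same argument applies for $m=1$. So Theorem \ref{trot} is sharp for even $n$. Otsuki's hypersurfaces \cite{O} show that CSC cannot be omitted in (i) or (ii).
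\end{Rem}

\section{Dominant families: (iii) and (iv)}\label{sseveral}

\subsection{Morse theory on a leaf space}

Without the Dupin condition, $M$ need not be taut. However, large multiplicities still create gaps in homology.

Let $\mu=\cot\theta$ and $N$ be as in Fact 2. At each point, write the other principal curvatures as $\cot\varphi_l$, where
$$
\theta<\varphi_1\le\dots\le\varphi_{n-m}<\theta+\pi.
$$
We call this the {\em forward list}, and its reverse the {\em backward list}.

\begin{Lem}\label{lgap}
Let $0<i<n-m$. Suppose that, in one of the two lists, the $i$-th and $(i+1)$-st entries agree on all of $M$. Then $b_i(N)=0$.
\end{Lem}

\begin{proof}
By Poincar\'e duality, it suffices to treat the forward list. Choose a regular value $p\in S^{n+1}$ of
\begin{equation}
\mathcal E(q,t)=\cos t\,x(q)+\sin t\,\nu(q).
\label{exp}
\end{equation}
Then $p\notin\pm f(N)$, so $\Psi=\theta+\operatorname{dist}(p,f)$ is smooth on $N$.

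Let $y$ be a critical point of $\Psi$, and put $s=\operatorname{dist}(p,f(y))\in(0,\pi)$. The unit vector at $f(y)$ pointing to $p$ belongs to (\ref{leaf}). So $p=\cos s\,f+\sin s\,\xi$ at some point $q$ over $y$.

Use local coordinates on $N$, and a local section of $M\to N$ tangent to $D^\perp$ at $q$. For $v\in D_q^\perp$, (\ref{df}) gives
$$
\langle f,f_{vv}\rangle=-|Pv|^2-\theta_v^2,\qquad
\langle\xi,f_{vv}\rangle=\theta_{vv}+\langle Pv,Qv\rangle.
$$
Differentiating $\langle p,f\rangle=\cos(\Psi-\theta)$ twice, we obtain
$$
\Psi_{vv}=\cot s\,|Pv|^2-\langle Pv,Qv\rangle.
$$
This form is diagonal in a principal frame. On the principal vector for $\cot\varphi_l$, it equals $|Pv|^2\big(\cot s-\cot(\varphi_l-\theta)\big)$, which is non-zero because $p$ is a regular value. So $\Psi$ is a Morse function, and its index at $y$ is the number of $l$ with $\varphi_l<\theta+s$. By hypothesis, this number is never $i$.
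\end{proof}

From now on, $\mu_j=\cot\theta_j$ is a dominant family, with leaf spaces $N_j$ and Euler classes $e_j$. We extend the indices by $\theta_{j+r}=\theta_j+\pi$.

\begin{Prop}\label{pequal}
If all $k_j$ are positive, then $m_1=\dots=m_r$.
\end{Prop}

\begin{proof}
Lemma \ref{lgap} gives
\begin{equation}
b_i(N_j)=0\quad\text{for }\ k_j<i<k_j+m_{j+1}.
\label{fgap}
\end{equation}
Let $m=\min m_j$. Since $m>k$ and $k_j\ge1$, we have $b_m(N_j)=0$ for all $j$.

Suppose that $m_l>m$ for some $l$. Then $b_m(M)=b_m(N_l)=0$ by (\ref{G1}). Whenever $m_j=m$, (\ref{G2}) now gives $e_j\ne0$, so $b_{m+1}(N_j)\ne0$. By (\ref{fgap}), $m+1\ge k_j+m_{j+1}$, and hence $m_{j+1}=m$. Going around the cycle, we reach $m_l=m$, a contradiction.
\end{proof}

\subsection{Adjacent principal curvatures}

A single adjacent pair is enough to produce the decomposition of the sphere into two disc bundles, which is known for isoparametric and proper Dupin hypersurfaces \cite{Mu}, \cite{Th}. Let $X_j$ be the space
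$$
\{(q,t)\in M\times\R\mid \theta_j(q)\le t\le\theta_{j+1}(q)\}
$$
with its two ends collapsed to $N_j$ and $N_{j+1}$. It is a closed topological manifold, the union of two disc bundles along $M$.

\begin{Lem}\label{lsphere}
If $k_j=0$, then the map \textup{(\ref{exp})} induces a homeomorphism $X_j\to S^{n+1}$.
\end{Lem}

\begin{proof}
There are no focal points for $\theta_j<t<\theta_{j+1}$, so $\mathcal E$ is a local diffeomorphism there.

By (\ref{leaf}), a neighborhood of $N_j$ in $X_j$ is parametrized by the small normal vectors $v$ of the immersion $f_j$. In these terms the map is
$$
(y,v)\mapsto\exp_{f_j(y)}\big(v+|v|\,V(y)\big),\qquad
V=\frac{df_j(\nabla\theta_j)}{\sqrt{1-|\nabla\theta_j|^2}}.
$$
Take Fermi coordinates for a small piece of $f_j$ around $y_0$. There the map differs from the bi-Lipschitz homeomorphism $(y,v)\mapsto(y+|v|V(y_0),v)$ by a term whose Lipschitz constant tends to zero as the neighborhood of $(y_0,0)$ shrinks. So it is a local homeomorphism at $(y_0,0)$. The same holds along $N_{j+1}$.

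Since $X_j$ is compact and connected, it covers the simply connected space $S^{n+1}$ exactly once.
\end{proof}

\begin{Prop}\label{padjacent}
If one $k_j$ vanishes, then $k=0$.
\end{Prop}

\begin{proof}
Otherwise, after a cyclic shift of indices, $k_1=0$ and $k_2>0$. Put $\alpha=m_1$, $\beta=m_2$, and note that $n>\alpha+\beta$.

We first compute as in M\"unzner \cite{Mu}. By Lemma \ref{lsphere} and the Mayer--Vietoris sequence, the projections induce isomorphisms
$$
H^i(N_1;\Z_2)\oplus H^i(N_2;\Z_2)\cong H^i(M;\Z_2),\qquad 0<i<n.
$$
The Euler classes pull back to zero on $M$, so $e_1=e_2=0$. Comparing with (\ref{G3}), we get
$$
b_i(N_2)=b_{i-\alpha}(N_1),\qquad b_i(N_1)=b_{i-\beta}(N_2),\qquad 0<i<n.
$$
It follows that, up to terms of degree greater than $\alpha+\beta$,
\begin{equation}
\begin{split}
\textstyle\sum b_i(N_1)t^i&=1+t^\beta+t^{\alpha+\beta}+\cdots,\\
\textstyle\sum b_i(M)t^i&=1+t^\alpha+t^\beta+2t^{\alpha+\beta}+\cdots.
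\end{split}
\label{Poin}
\end{equation}
If $r=2$, then $\dim N_1=\beta+k<\alpha+\beta$, which contradicts (\ref{Poin}).

So $r\ge3$. The backward list of $\mu_3$ begins with $k_2$ entries outside the family. They are followed by $\beta$ copies of $\mu_2$, and then by $\alpha$ copies of $\mu_1$. For $0<i\le k_2$ we have $b_i(N_3)=b_i(M)=0$, by (\ref{dom}), (\ref{G1}) and (\ref{Poin}). Together with Lemma \ref{lgap}, this gives
\begin{equation}
b_i(N_3)=0\quad\text{for }\ 0<i\le\alpha+\beta,\quad i\ne k_2+\beta.
\label{N3}
\end{equation}
In particular $b_\beta(N_3)=0$, whereas $b_\beta(M)>0$. By (\ref{G3}), $b_{\beta-m_3}(N_3)>0$, which forces $m_3=\beta$. Then $e_3=0$ by (\ref{G2}), so equality holds in (\ref{G3}) for $N_3$. Since $\alpha\ne k_2$,
$$
2=b_{\alpha+\beta}(M)=b_{\alpha+\beta}(N_3)+b_\alpha(N_3)=b_\alpha(N_3).
$$
Now (\ref{N3}) gives $\alpha=k_2+\beta\ne\beta$, and so $b_\alpha(M)=1$ by (\ref{Poin}). This contradicts $b_\alpha(M)\ge b_\alpha(N_3)=2$.
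\end{proof}

\begin{proof}[Proof of Theorem \ref{ttop}]
If $k>0$, apply Proposition \ref{padjacent} and then Proposition \ref{pequal}. If $k=0$, then $M$ is proper Dupin by Fact 1. Since $\theta_0<0<\theta_1$, Lemma \ref{lsphere} for $j=0$ shows that $x=\mathcal E(\cdot,0)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain} \textup{(iii)} and \textup{(iv)}]
In both cases, Theorem \ref{ttop} shows that $M$ is an embedded proper Dupin hypersurface. It is isoparametric by Fact 4.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
We may assume $g\ge2$. The multiplicities are constant, and we arrange them as $n_1\le\dots\le n_g$. If $n_1\ge2$, then all the principal curvatures form a dominant family with $k=0$, and (iv) applies.

Let $n_1=1$. If $n_i\le n_1+\dots+n_{i-1}$ held for all $i\ge2$, we would have $n\le2^{g-1}$. So $n_i>n_1+\dots+n_{i-1}$ for some $i\ge2$. If $i=g$, then (i) applies. If $i<g$, the principal curvatures with multiplicities $n_i,\dots,n_g$ form a dominant family. Then (iii) or (iv) applies, unless $n_i=\dots=n_g$ and no two members are adjacent. This is the excepted case.
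\end{proof}

\section{Problems}

\noindent
{\bf Problem 1.} {\em Is a closed CMC hypersurface with CSC isoparametric if it has a dominant family with equal multiplicities and no adjacent members?}

The isoparametric hypersurfaces with multiplicities $(m,l,m,l)$, $m>2l$, are of this type. By Corollary \ref{cmain}, an affirmative answer would prove Chern's conjecture for each constant $g$ in all dimensions $n>2^{g-1}$.

\smallskip\noindent
{\bf Problem 2.} {\em Does Chern's conjecture hold for every $SO(E)$-invariant hypersurface with $\dim E\ge n/2+1$?}

By Theorem \ref{trot}, the multiplicity condition in Theorem \ref{tmain} (ii) would then be needed only on an open set.

\begin{thebibliography}{GLLY}
\bibitem[dAB]{dAB} S. C. de Almeida and F. G. B. Brito, Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature, Duke Math. J. 61 (1990), 195--206.
\bibitem[CR1]{CR1} T. E. Cecil and P. J. Ryan, Focal sets of submanifolds, Pacific J. Math. 78 (1978), 27--39.
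\bibitem[CR2]{CR2} T. E. Cecil and P. J. Ryan, Geometry of Hypersurfaces, Springer, 2015.
\bibitem[Ch1]{Ch1} S. Chang, A closed hypersurface with constant scalar and mean curvatures in $S^4$ is isoparametric, Comm. Anal. Geom. 1 (1993), 71--100.
\bibitem[Ch2]{Ch2} S. Chang, On closed hypersurfaces of constant scalar curvatures and mean curvatures in $S^{n+1}$, Pacific J. Math. 165 (1994), 67--76.
\bibitem[CCL]{CCL} X. Cheng, Y. Chen and T. Li, Local rigidity of constant mean curvature hypersurfaces in space forms (II), arXiv:2609.13949.
\bibitem[DK]{DK} Q. Deng and Y. Kou, Closed minimal hypersurfaces in $\mathbb S^5(1)$ with constant scalar and Gauss--Kronecker curvatures, arXiv:2607.06588.
\bibitem[FKM]{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, Cliffordalgebren und neue isoparametrische Hyperfl\"achen, Math. Z. 177 (1981), 479--502.
\bibitem[GLLY]{GLLY} J. Ge, T. Liu, K. Luo and W. Yan, Rigidity of closed minimal hypersurfaces in $\mathbb S^5$, arXiv:2606.29246.
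\bibitem[HXZ]{HXZ} C. He, H. Xu and E. Zhao, Classification of closed minimal hypersurfaces with constant scalar curvature in $\mathbb S^5$, arXiv:2603.01181.
\bibitem[La]{La} H. B. Lawson, Local rigidity theorems for minimal hypersurfaces, Ann. of Math. 89 (1969), 187--197.
\bibitem[M]{M} R. Miyaoka, Chern's conjecture in the Dupin case, arXiv:2504.02621.
\bibitem[Mu]{Mu} H. F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren II, Math. Ann. 256 (1981), 215--232.
\bibitem[NS]{NS} K. Nomizu and B. Smyth, A formula of Simons' type and hypersurfaces with constant mean curvature, J. Differential Geom. 3 (1969), 367--377.
\bibitem[O]{O} T. Otsuki, Minimal hypersurfaces in a Riemannian manifold of constant curvature, Amer. J. Math. 92 (1970), 145--173.
\bibitem[PeT]{PeT} C.-K. Peng and C.-L. Terng, Minimal hypersurfaces of spheres with constant scalar curvature, Ann. of Math. Stud. 103 (1983), 177--198.
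\bibitem[RG]{RG} M. Ramana and A. J. Goldman, Some geometric results in semidefinite programming, J. Global Optim. 7 (1995), 33--50.
\bibitem[R]{R} H. Reckziegel, Completeness of curvature surfaces of an isometric immersion, J. Differential Geom. 14 (1979), 7--20.
\bibitem[TTZ]{TTZ} Z. Tang, Y. Tao and Y. Zhou, Closed proper Dupin hypersurfaces in spheres with constant mean curvature, arXiv:2612.32003.
\bibitem[TY]{TY} Z. Tang and W. Yan, On the Chern conjecture for isoparametric hypersurfaces, arXiv:2001.10134.
\bibitem[Th]{Th} G. Thorbergsson, Dupin hypersurfaces, Bull. London Math. Soc. 15 (1983), 493--498.
\end{thebibliography}

\end{document}
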